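\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\nrk}{\mathrm{ncrk}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bl}[1]{\cB^{[#1]}}
\newcommand{\blS}[1]{\cB^{[#1]}_S}

\begin{document}

\title{Non-commutative Edmonds' problem without division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015, Ivanyos, Qiao and Subrahmanyam gave a deterministic algorithm that computes the non-commutative rank $r$ of a space of $n\times n$ matrices together with two witnesses: a matrix of rank $rd$ in a $d$-fold blow-up of the space, and a subspace shrunk by $n-r$ dimensions. Their main tool is the regularity lemma, which says that the maximum rank in a $d$-fold blow-up is a multiple of $d$. Its proof, like all the later proofs we know, goes through a division algebra.

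We give a short, self-contained proof of their theorem that uses only minors and kernels of matrices.
\begin{itemize}
\item The regularity lemma is proved, constructively and in all characteristics at once, by comparing the degrees of four minors of a matrix in one variable.
\item The rank is incremented by appending copies of the current matrix in block triangular form. This replaces Wong sequences, and no large numbers can arise.
\end{itemize}
The algorithm runs in polynomial time, returns $d\le r+1$, and needs only $2n+1$ field elements.
\end{abstract}

\section{Introduction}

\subsection{The non-commutative Edmonds problem and its two witnesses}

Edmonds \cite{Edm67} asked in 1967 for the rank of a matrix $x_1B_1+\dots+x_mB_m$, where the $x_k$ are variables and the $B_k$ belong to $M(n,\F)$, the space of $n\times n$ matrices over a field $\F$. If the variables do not commute, the rank is taken over the free skew field. Fortin and Reutenauer \cite{FR04} described this rank in terms of the matrix space $\cB=\langle B_1,\dots,B_m\rangle$, and we take their description as the definition.

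For a subspace $U\le\F^n$, let $\cB(U)$ be the span of the vectors $Bu$ with $B\in\cB$ and $u\in U$. Call $U$ \emph{$c$-shrunk} if $\dim\cB(U)\le\dim U-c$. The \emph{non-commutative rank} $\nrk(\cB)$ is $n-c$, where $c$ is the largest integer for which a $c$-shrunk subspace exists.

Shrunk subspaces thus witness upper bounds on $\nrk(\cB)$. Lower bounds are witnessed in the \emph{blow-up} $\bl{d}=M(d,\F)\otimes\cB$, the space of $d\times d$ block matrices with all blocks in $\cB$. Any $A\in\bl{d}$ maps $U^d$ into $\cB(U)^d$. If $U$ is $c$-shrunk, this gives $\dim\ker A\ge cd$, and hence
\begin{equation}\label{eq:weak}
\rk(A)\le d\cdot\nrk(\cB).
\end{equation}
So a matrix of rank $rd$ in $\bl{d}$ and an $(n-r)$-shrunk subspace together prove that $\nrk(\cB)=r$. The main theorem of Ivanyos, Qiao and Subrahmanyam says that such a pair exists and can be found.

\begin{theorem}[{\cite[Theorem 5.11]{IQS17}}]\label{thm:iqs}
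Let $\cB\le M(n,\F)$ and a matrix of rank $s<n$ in $\cB$ be given. Put $D=(n+1)!/(s+1)!$, and let $|\F|=\Omega(nD)$. Then $\poly(n,D)$ arithmetic operations suffice to find, deterministically, integers $r$ and $d\le D$, a matrix of rank $rd$ in $\bl{d}$ and, when $r<n$, an $(n-r)$-shrunk subspace. Over $\Q$ the bit complexity is polynomial in $n$, $D$ and the input size.
\end{theorem}

\subsection{Our results}

Our contribution is an elementary proof of Theorem~\ref{thm:iqs}. We prove it in the polynomial-time form of \cite{IQS18}, with an explicit linear bound on the size of the field.

\begin{theorem}[Theorem~\ref{thm:main}, informal]
If $|\F|>2n$, then $r=\nrk(\cB)$, a matrix of rank $rd$ in $\bl{d}$ for some $d\le r+1$, and an $(n-r)$-shrunk subspace can be computed in deterministic polynomial time.
\end{theorem}

The application to matrix semi-invariants follows as usual. If $\nrk(\cB)=n$, then $\det(\sum_kY_k\otimes B_k)\ne0$ for some matrices $Y_k$ of size at most $n+1$. Thus a semi-invariant of degree at most $n(n+1)$ is nonzero at $(B_1,\dots,B_m)$. This is the bound of \cite{IQS18}, slightly weaker than the bound $n(n-1)$ of Derksen and Makam \cite{DM17}.

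The proof has two new ingredients. The first is a proof of the \emph{regularity lemma}: the maximum rank $\rho$ in $\bl{d}$ is divisible by $d$. The idea is as follows. Multiply block $(i,j)$ of a generic element of $\bl{d}$ by $t^{(i-j)\bmod d}$, and take a $\rho\times\rho$ minor of the largest degree in $t$. Shifting both its rows and its columns cyclically by one block preserves the degree. The $\rho\times\rho$ minors of a matrix of rank $\rho$ form a matrix of rank one, so shifting the rows alone must also give a minor of the largest degree. But this last shift adds $\rho$ to the degree modulo $d$. Hence $d$ divides $\rho$.

The second is a direct way to increment the rank. We place copies of the current matrix along the diagonal of a block triangular matrix, linking each new copy to the earlier ones by a single block $B_k$, and we watch the subspace of $\F^n$ spanned by the components of the kernel vectors. Either this subspace is the desired shrunk subspace, or one more copy gains rank, or one more copy enlarges the subspace.

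\subsection{Previous works}

\paragraph{Algorithms that produce both witnesses.}
The proof in \cite{IQS17} alternates two steps. It increments the rank using the second Wong sequence \cite{FR04,IKQS15} and a theorem on matrix pencils, with pseudo-inverses to control bit lengths. It then rounds the rank up inside a cyclic division algebra over a function field in two variables, which requires a Kummer extension and the simulation of a root of unity. The sequel \cite{IQS18} constructs the cyclic extensions needed when the characteristic divides $d$. It also reaches polynomial time through a third step that reduces $d$. Chatterjee and Mukhopadhyay \cite{CM23} simplified the first step by a reduction to identity testing for non-commutative branching programs, and kept the division algebra in the second.

\paragraph{Proofs of the regularity lemma.}
A proof without division algebras was suggested as a goal in \cite[Remark 5.9]{IQS17}, and we have not found one in the literature. Derksen and Makam \cite{DM18} derive the non-constructive statement from Amitsur's theorem on the generic division algebra, and Hirai \cite{Hir26} extends their argument to degrees of determinants. The shortest self-contained proof we know is in \cite{OAI26}. It works in characteristic zero, adjoins a root of unity and two variables, and verifies that a symbol algebra is a division algebra. Some assumption on $|\F|$ is necessary in any proof \cite{DMsmall}.

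\paragraph{Other approaches.}
The non-commutative rank can also be computed by operator scaling \cite{GGOW}, and shrunk subspaces by convex optimization on CAT(0) spaces \cite{HH21} or by a modified scaling iteration \cite{FSG}. Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT} compute the rank in NC, using the Hall-type theorem for non-commutative rank as an ingredient. Over $\Q$, the manuscript \cite{OAI26} constructs a universal list of matrix substitutions from a Wronskian estimate and the division algebra just mentioned. These works aim at the rank or at one of the two witnesses. Our algorithm gives neither the parallel nor the black-box result.

\paragraph{What is borrowed.}
The scheme of incrementing, rounding and reducing comes from \cite{IQS17,IQS18}. Lemma~\ref{lem:reduce} and its proof are from \cite{IQS18}. Lemma~\ref{lem:common} is the data reduction of \cite[Lemma 2.2]{GIR}, applied to two polynomials at once. The powers of $t$ and the shift in Lemma~\ref{lem:reg} were suggested by the matrix form of a cyclic algebra. The growing subspaces in Lemma~\ref{lem:incr} play the part of the Wong sequence. Iwamasa \cite{Iwa26} uses a related device over a division algebra: he maximizes first the rank, and then the dimension of a space generated from the kernel.

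\paragraph{Organization.}
Section~\ref{sec:prel} fixes notation and proves a lemma on choosing coordinates. Section~\ref{sec:main} proves the three steps and then assembles the algorithm. The only outside result used is the polynomial cost of Gaussian elimination.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Throughout, $B_1,\dots,B_m$ is a basis of $\cB$, so $m\le n^2$. We are given a set $S\subseteq\F$ of $2n+1$ elements that contains $0$ and $1$. Over $\Q$ we take $S=\{0,1,\dots,2n\}$.

The blocks of $A\in\bl{d}$ can be written as $A_{ij}=\sum_ka_{ijk}B_k$, and we call the $a_{ijk}$ the \emph{coordinates} of $A$. Let $\blS{d}$ be the set of matrices in $\bl{d}$ whose coordinates all lie in $S$. The submatrix of $A$ with row set $I$ and column set $J$ is denoted by $A[I,J]$. Each coordinate occurs in at most $n$ rows of $A$. Therefore every minor, viewed as a polynomial in the coordinates, has degree at most $n$ in each of them.

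\subsection{Choosing coordinates from $S$}

Let $t$ be a variable.

\begin{lemma}\label{lem:common}
Let $f,g\in\F[y_1,\dots,y_q]$ have degree at most $n$ in each variable. Given $a,b\in\F[t]^q$ with $f(a)\ne0$ and $g(b)\ne0$, one can find a point of $S^q$ at which both $f$ and $g$ are nonzero, using $O(nq)$ evaluations of $f$ and $g$.
\end{lemma}

\begin{proof}
Do the following for $\ell=1,\dots,q$. As functions of the $\ell$th coordinate alone, $f(a)$ and $g(b)$ are nonzero polynomials of degree at most $n$. Some element of $S$ is a root of neither. Write it into the $\ell$th coordinate of both $a$ and $b$. At the end, $a=b\in S^q$.
\end{proof}

\subsection{The cost of linear algebra}\label{subsec:cost}

We say that a task on $\bl{d}$ is done \emph{efficiently} if it is done deterministically with $\poly(n,d)$ arithmetic operations in $\F$ and, over $\Q$, with bit complexity polynomial in $d$ and the size of the input basis.

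Every block matrix that we form has coordinates of the shape $\alpha t^e$, with $\alpha\in S$ and $0\le e<d$. Its rank over $\F(t)$, a nonsingular submatrix of that size, and any prescribed minor can be found efficiently by fraction-free Gaussian elimination \cite{Edm67,Bar68}. Indeed, the entries at each stage of that procedure are minors of the given matrix, so their degrees, and over $\Q$ their bit lengths, are polynomially bounded. Kernels, spans and membership tests over $\F$ are handled in the same way.

\section{Finding the two witnesses}\label{sec:main}

\subsection{Regularity via degrees of minors}

\begin{lemma}[Regularity]\label{lem:reg}
Given $A\in\blS{d}$ whose rank $\rho$ is not divisible by $d$, one can efficiently find a matrix in $\blS{d}$ of rank greater than $\rho$.
\end{lemma}

\begin{proof}
Index block rows and block columns by $\Z/d\Z$, and rows and columns by pairs $(i,p)$ with $i\in\Z/d\Z$ and $1\le p\le n$. For $M\in\bl{d}$, define a matrix $\widehat M$ over $\F[t]$ and a matrix $M^+\in\bl{d}$ by
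\[
\widehat M_{ij}=t^{(i-j)\bmod d}\,M_{ij},\qquad M^+_{i+1,j+1}=M_{ij},
\]
where the exponent is taken in $\{0,\dots,d-1\}$. It suffices to find $M\in\blS{d}$ with $\rk(\widehat M)>\rho$ over $\F(t)$. For then some minor of size greater than $\rho$ is nonzero at the coordinates of $\widehat M$, and Lemma~\ref{lem:common}, with $f=g$ equal to this minor, gives the required matrix.

For a set $I$ of $\rho$ rows or columns, put
\[
I^+=\{(i+1,p):(i,p)\in I\},\qquad h(I)=\sum_{(i,p)\in I}i\ \in\Z/d\Z .
\]
Then $h(I^+)=h(I)+\rho$. For two such sets let $\delta_M(I,J)=\deg_t\det\widehat M[I,J]$, with $\deg_t0=-\infty$. These degrees have three properties.
\begin{enumerate}
\item[(a)] If $\delta_M(I,J)$ is finite, it is congruent to $h(I)-h(J)$ modulo $d$. Indeed, this holds for the degree of each nonzero term in the expansion of the determinant.
\item[(b)] $\delta_{M^+}(I^+,J^+)=\delta_M(I,J)$, because the two submatrices agree up to the order of their rows and columns.
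\item[(c)] If $\rk(\widehat M)\le\rho$, then
\[
\delta_M(I^+,J)+\delta_M(I,J^+)=\delta_M(I,J)+\delta_M(I^+,J^+).
\]
To see this, factor $\widehat M=PQ$ over $\F(t)$, where $P$ has $\rho$ columns. Then $\det\widehat M[I,J]$ is the minor of $P$ on the rows $I$ times the minor of $Q$ on the columns $J$. So both sides are the degree of the same product of four minors.
\end{enumerate}

We maintain a triple $(M,I,J)$ with $M\in\blS{d}$ and $\delta:=\delta_M(I,J)\ge0$. At the start, $M=A$ and $A[I,J]$ is a nonsingular $\rho\times\rho$ submatrix. Setting $t=1$ shows that $\delta\ge0$.

One round goes as follows. Let $f(X)$ and $g(X)$ be the coefficients of $t^\delta$ in $\det\widehat X[I,J]$ and $\det\widehat X[I^+,J^+]$. These are polynomials of degree at most $n$ in each coordinate of $X\in\bl{d}$. We have $f(M)\ne0$, and $g(M^+)\ne0$ by (b). Lemma~\ref{lem:common} therefore gives $N\in\blS{d}$ with
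\[
\delta_N(I,J)\ge\delta\qquad\text{and}\qquad\delta_N(I^+,J^+)\ge\delta .
\]
If $\rk(\widehat N)>\rho$, we are done. Otherwise (c) gives
\[
\delta_N(I^+,J)+\delta_N(I,J^+)\ge2\delta .
\]
In particular both summands are finite, and by (a) they are congruent modulo $d$ to $\delta+\rho$ and $\delta-\rho$. Since $d\nmid\rho$, neither equals $\delta$, so one of them exceeds $\delta$. Start the next round with the corresponding triple, $(N,I^+,J)$ or $(N,I,J^+)$.

Every round but the last increases $\delta$, and $\delta\le\rho(d-1)<nd^2$. So there are at most $nd^2$ rounds. Each round is efficient by Lemma~\ref{lem:common} and Section~\ref{subsec:cost}.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:common}, the maximum rank in $\bl{d}$ is attained in $\blS{d}$. So if $|\F|>2n$, this maximum is divisible by $d$, for every $d$ and in every characteristic.
\end{remark}

\subsection{Incrementing rank via block triangular matrices}

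\begin{lemma}[Increment]\label{lem:incr}
Given $A\in\blS{d}$ of rank $rd$, where $r$ is an integer, one can efficiently find either an $(n-r)$-shrunk subspace, or an integer $e\le(r+2)d$ and a matrix in $\blS{e}$ of rank greater than $re$.
\end{lemma}

\begin{proof}
Put $c=n-r$, so that $\dim\ker A=cd$. A matrix $M\in\bl{e}$ acts on vectors $v=(v_1,\dots,v_e)$ with components $v_j\in\F^n$. Let $U(M)\le\F^n$ be the span of all components of all vectors in $\ker M$. Since $\ker A\le U(A)^d$, we have $\dim U(A)\ge c$.

Starting from $M_1=A$, we build matrices $M_k\in\blS{kd}$ such that
\begin{equation}\label{eq:chain}
\dim\ker M_k=kcd\qquad\text{and}\qquad U(M_1)\subsetneq U(M_2)\subsetneq\dots\subsetneq U(M_k).
\end{equation}
Suppose that $M_k$ has been built, and let $U=U(M_k)$. As $\ker A\le U^d$, the space $A(U^d)$ has dimension $d(\dim U-c)$. If $\cB(U)^d\le A(U^d)$, it follows that $\dim\cB(U)\le\dim U-c$, and we return $U$.

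Suppose instead that $\cB(U)^d\not\le A(U^d)$. Let $C$ range over the $d\times kd$ block matrices with one block in $\{B_1,\dots,B_m\}$ and all other blocks zero, and let $v$ range over a basis of $\ker M_k$. If $C$ has $B_\ell$ in position $(i,j)$, then $Cv$ has $i$th component $B_\ell v_j$, and its other components are zero. So the vectors $Cv$ span $\cB(U)^d$, and we can choose $C$ and $v$ with $Cv\notin A(U^d)$. Put
\[
M_{k+1}=\begin{pmatrix}M_k&0\\ C&A\end{pmatrix}\in\blS{(k+1)d}.
\]
The projection $(x,w)\mapsto x$ maps $\ker M_{k+1}$ into $\ker M_k$, with kernel $0\oplus\ker A$. There are two cases.
\begin{itemize}
\item The projection is not onto. Then $\dim\ker M_{k+1}<(k+1)cd$, that is, $\rk(M_{k+1})>r(k+1)d$. We return $M_{k+1}$, with $e=(k+1)d$.
\item The projection is onto. Then $\dim\ker M_{k+1}=(k+1)cd$ and $U\le U(M_{k+1})$. Moreover, $(v,w)\in\ker M_{k+1}$ for some $w$. Since $Aw=-Cv\notin A(U^d)$, some component of $w$ lies outside $U$. Thus \eqref{eq:chain} holds for $k+1$, and we continue.
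\end{itemize}
The subspaces in \eqref{eq:chain} have dimensions between $c$ and $n$, so $k\le r+1$. Hence the process stops, and $e\le(r+2)d$. Each step is linear algebra done afresh on $M_k$, $A$ and $B_1,\dots,B_m$, so it is efficient by Section~\ref{subsec:cost}.
\end{proof}

\subsection{Keeping the blow-up small}

The third step is due to \cite{IQS18}. We include its short proof.

\begin{lemma}[Reduction]\label{lem:reduce}
Given $A\in\blS{d}$ of rank $rd$, where $r$ is an integer and $d\ge r+2$, one can efficiently find a matrix in $\blS{d-1}$ of rank greater than $(r-1)(d-1)$.
\end{lemma}

\begin{proof}
Find a nonsingular $rd\times rd$ submatrix of $A$. Some block row contains at most $r$ of its rows, and some block column contains at most $r$ of its columns. Delete this block row and this block column from $A$. What remains has rank at least
\[
rd-2r=(r-1)(d-1)+(d-r-1)>(r-1)(d-1).\qedhere
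\]
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{algo:main} puts the three steps together.

\begin{algorithm}[ht]
\caption{Algorithm \textsc{TwoWitnesses}}\label{algo:main}
\KwIn{A basis of $\cB\le M(n,\F)$, and the set $S$.}
\KwOut{$A\in\blS{d}$ of rank $rd$ with $d\le r+1$, and an $(n-r)$-shrunk subspace $U$.}
$d\gets1$, $A\gets0$\;
\While{true}{
  \While{$d\nmid\rk(A)$}{replace $A$ by a matrix of larger rank, using Lemma~\ref{lem:reg}\;}
  $r\gets\rk(A)/d$\;
  \eIf{$d\ge r+2$}{
    replace $A$ by the matrix from Lemma~\ref{lem:reduce}, and $d$ by $d-1$\;
  }{
    apply Lemma~\ref{lem:incr} to $A$\;
    \If{it returns a subspace $U$}{\Return $A$ and $U$\;}
    replace $A$ by the matrix it returns, and $d$ by $e$\;
  }
}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\cB\le M(n,\F)$ be given by a basis, and let $|\F|>2n$. Algorithm~\ref{algo:main} computes $r=\nrk(\cB)$, a matrix of rank $rd$ in $\blS{d}$ for some $d\le r+1$, and an $(n-r)$-shrunk subspace of $\cB$. It uses $\poly(n)$ arithmetic operations. Over $\Q$ its bit complexity is polynomial in the input size.
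\end{theorem}

\begin{proof}
When the algorithm stops, $\rk(A)=rd$, $d\le r+1$, and $U$ is $(n-r)$-shrunk. Then $r=\nrk(\cB)$ by \eqref{eq:weak}. It remains to bound the work.

The inner loop only raises $\rk(A)$, so each run of it has at most $nd$ iterations. After a reduction we have $\rk(A)/d>r-1$, so the next value of the integer $r$ is at least the current one. After an increment we have $\rk(A)/d>r$, so the next value is larger. As $0\le r\le n$, there are at most $n$ increments. Each of them starts from $r\le n-1$ and $d\le r+1$, and so ends with $d\le n(n+1)$. A reduction lowers $d$, so at most $n(n+1)$ reductions follow each increment.

The algorithm therefore makes $\poly(n)$ calls to Lemmas~\ref{lem:reg}, \ref{lem:incr} and~\ref{lem:reduce}. Each call is on a matrix in $\blS{d}$ with $d\le n(n+1)$. This gives both complexity bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iqs}]
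Since $s<n$, we have $D\ge n+1$. The hypothesis on the field, with implied constant $2$ say, gives $|\F|>2n$. Extract a basis from the given generators of $\cB$ and apply Theorem~\ref{thm:main}. It returns both witnesses within the required time, with $d\le r+1\le n+1\le D$. The given matrix of rank $s$ is not needed. Finally, the blow-up is written as $\cB\otimes M(d,\F)$ in \cite{IQS17}, which differs from $\bl{d}$ only by a fixed permutation of rows and columns.
\end{proof}

\end{document}
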